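\documentclass[11pt,letterpaper]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\classNP}{{\sf NP}}

\title{Pooling Small Items and a $2^{\ln 2}$-Approximation of\\
Submodular Nash Social Welfare from Value Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Nash social welfare problem for agents whose monotone submodular valuations are accessed by value queries. Polynomially many queries cannot give an approximation factor below $e/(e-1)\approx 1.582$, and the best published factor is $3.56$.

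We show that, for agents of equal weight, polynomially many value queries suffice for a factor of $2^{\ln 2}+\eps$ on every instance, where $2^{\ln 2}<1.617$. This determines the best factor in the value-query model to within $2.3\%$. The algorithm is not polynomial-time: it calls an \classNP\ oracle to solve explicit set packing problems.

The oracle is not needed if the optimal bundles consist of one item of arbitrary value together with small items. In this case we obtain the factor $2^{\ln 2}+\eps$ in polynomial time, even for arbitrary weights, and we show that $2^{\ln 2}$ is exactly the integrality gap of the configuration LP on such bundles.
\end{abstract}

\section{Introduction}

The Nash social welfare of an allocation is the geometric mean of the values that the agents receive. It goes back to Nash's solution of the bargaining problem~\cite{Nash50}, and it has become a standard objective for dividing indivisible items fairly. The first constant-factor approximation algorithm, by Cole and Gkatzelis~\cite{CG}, applies to additive valuations and rounds an equilibrium of a Fisher market with earning limits. Garg, Hoefer and Mehlhorn~\cite{GHM} added utility limits to the market and obtained a constant factor for budget-additive valuations, as a step towards general submodular ones.

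Constant factors are now known for all monotone submodular valuations, and the best published one is $3.56+\eps$~\cite{BFHLZ}. The main question is what the right constant is. For the \emph{sum} of the valuations, the answer is $e/(e-1)$. This factor is achievable~\cite{Vondrak08}, and any better one needs exponentially many value queries, no matter how much computation is spent between the queries~\cite{MSV}. The lower bound carries over to Nash social welfare by the inequality of arithmetic and geometric means, because the hidden optimum in~\cite{MSV} gives the same value to all agents. Garg et al.~\cite{GHLVV} ask whether the two objectives can be separated.

There is a concrete reason why the geometric mean could be harder. A fractional solution may give an agent a very valuable item with some probability, and many small items otherwise. The factor $e/(e-1)$ is obtained by handing out small items independently. But then the agent receives the same share of small items whether or not it needs them. The sum does not notice this mismatch, whereas the geometric mean does.

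In this paper, we determine the exact cost of the mismatch: it raises the factor from $e/(e-1)\approx1.582$ to $2^{\ln 2}\approx 1.617$ and no further. As a consequence, a lower bound on value queries can separate the two objectives by a factor of at most $1.023$. We do not settle whether $e/(e-1)$ itself is achievable, and on unrestricted instances our result bounds the number of queries but not the running time.

\subsection{Contribution and Techniques}

\paragraph{Arbitrary Instances}
Our main result (Theorem~\ref{thm:query}) is a randomized $(2^{\ln 2}+\eps)$-approximation for agents of equal weight that makes polynomially many value queries, for every constant $\eps>0$. There is no assumption on the number of agents or on the values of the items. The algorithm runs in polynomial time given an \classNP\ oracle. The oracle has no access to the valuations. It only packs explicitly listed sets of constant size.

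We describe a bundle by a \emph{plan}, which lists a constant number of large items (the \emph{core}) and states how much value the remaining items add. A linear program chooses a distribution over plans for every agent, together with a fractional set of small items for every plan. We round by sampling disjoint cores. The small items of all plans of an agent are merged into a single \emph{pool}, which is sampled regardless of the chosen core.

The heart of the paper is the analysis of the pool. The core that an agent receives can be a substitute for most of its pool, and different plans can have very different values. We split the plans into two groups and reveal the pool in two stages. In the first stage, the small items of the first group arrive together with a Poisson sample of its cores. In the second stage, the remaining small items arrive. This gives a linear inequality for every split (Lemma~\ref{lem:pool}). We then choose the split according to the logarithmic mean of the promised and the actual value of a plan. The resulting single inequality bounds the expected logarithmic loss by $(\ln 2)^2$ (Lemma~\ref{lem:split}).

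\paragraph{One Large Item per Agent}
If cores are single items, then choosing disjoint cores is a matching problem. We obtain a polynomial-time algorithm for \emph{arbitrary weights} (Theorem~\ref{thm:poly}). It is within a factor of $2^{\ln2}+\eps$ of every allocation in which each bundle consists of one unrestricted item and further items of small marginal value. The guarantee also holds relative to solutions of the configuration LP that use such bundles, and in this form it is tight (Theorem~\ref{thm:gap}).

\subsection{Related Work}

\paragraph{Nash Social Welfare}
For additive valuations, Barman et al.~\cite{BKV} obtained the factor $e^{1/e}+\eps$. Feng and Li~\cite{FL} extended it to arbitrary weights using the configuration LP, and Viswanathan~\cite{Vis} recently improved it slightly for equal weights. For submodular valuations, Li and Vondr\'ak~\cite{LV} gave the first constant factor, which was reduced to $4+\eps$ in~\cite{GHLVV}. Feng et al.~\cite{FHLZ} gave the first constant factor for arbitrary weights. Bei et al.~\cite{BFHLZ} obtained $3.56+\eps$. They also showed that the integrality gap of the weighted configuration LP lies between $2^{\ln 2}$ and $3.45$, so our constant first appeared in their work, as a lower bound. Garg, Kulkarni and Kulkarni~\cite{GKK} proved that factors below $e/(e-1)$ are \classNP-hard, and they matched this factor for a constant number of agents. They enumerate the large items of all agents jointly, so their number of queries is exponential in the number of agents.

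\paragraph{Submodular Optimization}
Several of our tools are known. The covering constraints in our linear program are of the type introduced by Nemhauser and Wolsey~\cite{NW}, and their analysis by Poisson clocks is due to Calinescu et al.~\cite{CCPV}. Buchbinder, Naor and Wajc~\cite{BNW} showed that it suffices to separate such constraints on randomly sampled sets. Our truncated valuations are a standard convolution, similar to the proxy function in~\cite{BFHLZ}. The rounding procedure in Section~\ref{sec:poly} is the one of~\cite{FHLZ}, and we analyze it with a pessimistic estimator in the manner of~\cite{HO}. Our contribution is the relaxation by plans and the tight analysis of the pool.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:LP} introduces the linear program, Sections~\ref{sec:pool} and~\ref{sec:split} analyze the pool, and Section~\ref{sec:solve} shows how to compute a suitable solution. Section~\ref{sec:NSW} contains the two rounding procedures and the integrality gap. We list open problems in Section~\ref{sec:future}. Two inequalities in one variable are verified in Appendix~\ref{app}.

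\section{Preliminaries}\label{sec:prelim}

\paragraph{Nash Social Welfare}
There are $n$ agents and a set $G$ of $m$ items. Agent $i$ has a weight $w_i>0$, where $\sum_i w_i=1$, and a monotone submodular valuation $v_i:2^G\to\mathbb{Q}_{\ge0}$ with $v_i(\emptyset)=0$. A \emph{value query} returns $v_i(S)$ for a given set $S$. We write $v_i(j\mid S)=v_i(S\cup\{j\})-v_i(S)$. An allocation $O=(O_1,\dots,O_n)$ consists of disjoint bundles, and
\[
\NSW(O)=\prod_i v_i(O_i)^{w_i}\enspace.
\]
We assume that the optimum $\OPT$ is positive, since otherwise every allocation is optimal. ``Polynomial'' refers to $n$, $m$ and the encoding length of the weights and values.

The \emph{configuration LP} has a variable $\xi_{iS}\ge0$ for every agent $i$ and bundle $S$ with $v_i(S)>0$. It requires $\sum_S\xi_{iS}=1$ for all $i$ and $\sum_i\sum_{S\ni j}\xi_{iS}\le1$ for all $j$. The value of a solution is $\NSW(\xi)=\exp(\sum_{i,S}w_i\xi_{iS}\ln v_i(S))$.

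\paragraph{Greedy Order}
Order a bundle $S$ with $v_i(S)>0$ by repeatedly taking an item of largest marginal value, breaking ties by index. Let $\varphi_1\ge\varphi_2\ge\dots$ be these marginal values, with $\varphi_k=0$ for $k>|S|$. For an integer $K\ge1$ we define
\[
\rho_i^K(S)=K\varphi_{K+1}/v_i(S)\enspace.
\]
In particular, $\rho_i^1(S)\le\delta$ means that no item of $S$ adds more than $\delta v_i(S)$ to the best item of $S$. The value of the best item is unrestricted.

\paragraph{Truncated Valuations}
For $s\ge0$ and sets $X,R\subseteq G$, which may overlap, let
\[
f_i^s(X,R)=\min_{Q\subseteq R}\ \bigl(v_i(X\cup Q)+s\,|R\setminus Q|\bigr),
\qquad
f_i^s(j\mid X,R)=f_i^s(X,R\cup\{j\})-f_i^s(X,R)\enspace.
\]

\begin{lemma}\label{lem:trunc}
The function $f=f_i^s$ is monotone and submodular on two disjoint copies of $G$, and it can be evaluated in polynomial time. It satisfies
\[
v_i(X)=f(X,\emptyset)\le f(X,R)\le v_i(X\cup R)\quad\text{and}\quad f(j\mid X,R)\le s\enspace.
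\]
If $R$ contains the items independently at random, then $\operatorname{Var}f(X,R)\le s\,\E f(X,R)$.
\end{lemma}

\begin{proof}
If $Q$ and $Q'$ attain the minimum for $(X,R)$ and $(X',R')$, use $Q\cup Q'$ and $Q\cap Q'$ for the union and the intersection. This proves submodularity. If $Q$ attains the minimum for $(X,R\cup\{j\})$ with $j\notin R$, use $Q\setminus\{j\}$ for $(X,R)$. This proves monotonicity in $R$. Monotonicity in $X$ and the displayed bounds follow from the definition. Evaluating $f$ is a submodular minimization problem~\cite{GLS}.

Let $D_j=f(X,R)-f(X,R\setminus\{j\})$. The Efron--Stein inequality bounds the variance by $\E\sum_jD_j^2$. We have $0\le D_j\le s$, and $\sum_jD_j\le f(X,R)$ by submodularity.
\end{proof}

\paragraph{Parameters}
Fix $\eps\in(0,1/8]$. Choose integers $t_0\ge9$ and $M\ge1$, both polynomial in $1/\eps$, such that
\begin{equation}\label{eq:param}
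48\ln t_0\le\eps^2\sqrt{t_0}\qquad\text{and}\qquad 2t_0\ln(1+M)\le\eps M\enspace.
\end{equation}
The \emph{levels} are the numbers $t_k=4^kt_0$ for $k=0,1,\dots$, up to and including the first one that exceeds $m$. We write $a^+=\max(a,0)$ and $\ln^+a=(\ln a)^+$.

\section{Computing a Fractional Solution}

Throughout this section, $K\ge1$ is a constant integer.

\subsection{Plans and the Linear Program}\label{sec:LP}

\begin{definition}[Plan]
A \emph{plan} of agent $i$ is a triple $\omega=(L_\omega,\sigma_\omega,N_\omega)$ with the following properties.
\begin{enumerate}
\item The \emph{core} $L_\omega\subseteq G$ has at most $K$ items, and $v_i(L_\omega)>0$.
\item $\sigma_\omega\in\{0\}\cup\{v_i(j\mid L_\omega):j\in G\}$, and $\sigma_\omega\le v_i(L_\omega)/K$.
\item Either $N_\omega=0$, or $\sigma_\omega>0$ and $N_\omega$ is an integer with $KM\le N_\omega\le m$.
\end{enumerate}
Its \emph{target} is $u_\omega=v_i(L_\omega)+N_\omega\sigma_\omega$. Its \emph{truncated target} is $u_\omega(s)=v_i(L_\omega)+N_\omega\min(s,\sigma_\omega)$.
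\end{definition}

The set $\Omega_i$ of plans of agent $i$ has size $m^{O(K)}$. We regard plans of different agents as distinct. Let $\sigma_{\min}$ and $\sigma_{\max}$ be the smallest and the largest positive $\sigma_\omega$. Let $\mathcal S$ be the set of powers of two in $[\sigma_{\min}/2,\,m\sigma_{\max}]$, or the empty set if no $\sigma_\omega$ is positive.

The linear program has a variable $p_\omega$ for every plan and a variable $y_{\omega j}$ for every plan and item. The \emph{pool} of agent $i$ is the vector with entries $x_{ij}=\sum_{\omega\in\Omega_i}y_{\omega j}$. We maximize $\sum_iw_i\sum_{\omega\in\Omega_i}p_\omega\ln u_\omega$ subject to $\sum_{\omega\in\Omega_i}p_\omega=1$, $\,0\le y_{\omega j}\le p_\omega$, and the \emph{covering constraints}
\begin{equation}\label{eq:cover}
p_\omega f_i^s(X\cup L_\omega,R)+\sum_{j\in G}y_{\omega j}\,f_i^s(j\mid X\cup L_\omega,R)\ \ge\ p_\omega u_\omega(s)
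\end{equation}
for all $i$, $\omega\in\Omega_i$, $s\in\mathcal S$ and $X,R\subseteq G$. We use two versions of the supply constraints.
\begin{description}
\item[LP-A:] $\sum_ix_{ij}\le1$ for all $j$, and $p\in\mathcal P$. Here $\mathcal P$ is the convex hull of the $0/1$ vectors that select one plan per agent such that the cores are pairwise disjoint.
\item[LP-B:] $K=1$, and $\sum_ix_{ij}+\sum_{\omega:L_\omega=\{j\}}p_\omega\le1$ for all $j$.
\end{description}

\begin{lemma}\label{lem:relax}
For every allocation $O$ with $\NSW(O)>0$, the optimum of LP-A is at least
\[
\ln\NSW(O)-M(M+1)\sum_iw_i\rho_i^K(O_i)\enspace.
\]
For every solution $\xi$ of the configuration LP, the optimum of LP-B is at least
\[
\ln\NSW(\xi)-M(M+1)\sum_{i,S}w_i\xi_{iS}\rho_i^1(S)\enspace.
\]
\end{lemma}

\begin{proof}
We turn a bundle $S$ of agent $i$ into a plan $\omega=(L,\sigma,N)$. Let $L$ consist of the first $\min(K,|S|)$ items in the greedy order, let $D=S\setminus L$, and let $\sigma=\varphi_{K+1}$. Then $K\sigma\le v_i(L)$, and $v_i(j\mid L)\le\sigma$ for all $j\in D$. Let $N=\lfloor(v_i(S)-v_i(L))/\sigma\rfloor$ if $\sigma>0$ and this number is at least $KM$, and let $N=0$ otherwise. In both cases $0\le v_i(S)-u_\omega\le KM\sigma\le Mu_\omega$. Hence
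\[
\ln\frac{v_i(S)}{u_\omega}\le\frac{KM\sigma}{u_\omega}\le M(M+1)\rho_i^K(S)\enspace.
\]

Set $p_\omega=1$, and let $y_\omega$ be the indicator vector of $D$. By submodularity and monotonicity, the left-hand side of~\eqref{eq:cover} is at least $f_i^s(L,D)$. If $Q\subseteq D$ omits $r$ items of $D$, then
\[
v_i(L\cup Q)+sr\ \ge\ v_i(L)+(N-r)^+\sigma+sr\ \ge\ u_\omega(s)\enspace.
\]
So~\eqref{eq:cover} holds. Applying the construction to $O_1,\dots,O_n$ proves the first claim. For the second claim, add up the vectors of all pairs $(i,S)$ with coefficients $\xi_{iS}$. This preserves~\eqref{eq:cover}, which is linear and homogeneous.
\end{proof}

\subsection{The Value of the Pool}\label{sec:pool}

We cannot check all covering constraints. We therefore consider a point $(p,y)$ that satisfies all \emph{other} constraints, and we identify the covering constraints that the analysis needs. We fix an agent, drop the index $i$, ignore plans with $p_\omega=0$, and write $z_{\omega j}=y_{\omega j}/p_\omega$.

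Every level $t$ has its own truncation. Let $U(s)=\sum_\omega p_\omega N_\omega\min(s,\sigma_\omega)$. Let $s_t$ be the largest power of two (with any integer exponent) such that $U(s_t)\ge Kts_t$, and let $s_t=0$ if there is none.

\begin{lemma}\label{lem:level}
We have $s_t\in\mathcal S\cup\{0\}$, and $s_t=0$ for $t>m$. Moreover, $\sum_{\omega:\sigma_\omega>s_t}p_\omega N_\omega\le2Kt$.
\end{lemma}

\begin{proof}
The ratio $U(s)/s$ is non-increasing and equals $\sum_\omega p_\omega N_\omega\le m$ for $s\le\sigma_{\min}$. Also, $U(s)\le m\sigma_{\max}$. This gives the first two claims. If $s_t=0$, then $\sum_\omega p_\omega N_\omega<Kt$. Otherwise, $s_t\sum_{\omega:\sigma_\omega>s_t}p_\omega N_\omega\le U(2s_t)<2Kts_t$.
\end{proof}

Let $R$ contain every item $j$ independently with probability $1-e^{-x_j}$. We define
\[
\mu_\omega^t=\E f^{s_t}(L_\omega,R)\qquad\text{and}\qquad\mu_\emptyset^t=\E f^{s_t}(\emptyset,R)\enspace.
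\]
Thus $\mu^t_\omega$ is the truncated value that the agent expects from the core of $\omega$ and the pool. Our goal is to compare it with $u_\omega(s_t)$. For the rest of this subsection, fix a level with $s=s_t>0$ and write $f=f^s$ and $\mu=\mu^t$.

A \emph{split} is a vector $\beta$ with $0\le\beta_\omega\le p_\omega$. It defines a process $(X_\tau,R_\tau)_{0\le\tau\le2}$, which starts with empty sets and is driven by independent Poisson clocks.
\begin{itemize}
\item During $[0,1]$, the core $L_\omega$ is added to $X$ at rate $\beta_\omega$, and item $j$ is added to $R$ at rate $\sum_\omega\beta_\omega z_{\omega j}$.
\item During $[1,2]$, the set $X$ does not change, and item $j$ is added to $R$ at rate $\sum_\omega(p_\omega-\beta_\omega)z_{\omega j}$.
\end{itemize}
The set $R_2$ is distributed like $R$ and is independent of $X_2$.

\begin{definition}[Certified Split]
Let $\tau$ be uniform in $[0,1]$ with probability $1/2$, and let $\tau=2$ otherwise. The split $\beta$ is \emph{certified} if, for every plan $\omega$, constraint~\eqref{eq:cover} for $(\omega,s,X_\tau,R_\tau)$ is violated with probability at most $\eps/4$.
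\end{definition}

\begin{lemma}\label{lem:base}
If the split $\beta=0$ is certified, then $\mu_\omega\ge\mu_\emptyset\ge Kts/3$ for all $\omega$.
\end{lemma}

\begin{proof}
We have $f(L_\omega,R)\le v(L_\omega)+f(\emptyset,R)$ and $f(j\mid L_\omega,R)\le f(j\mid\emptyset,R)$. So whenever~\eqref{eq:cover} holds for $(\omega,s,\emptyset,R)$,
\[
f(\emptyset,R)+\sum_jz_{\omega j}f(j\mid\emptyset,R)\ \ge\ N_\omega\min(s,\sigma_\omega)\enspace.
\]
This happens with probability at least $1-\eps/2$, and the left-hand side is never negative. Averaging over $R$ and $\omega$ gives $\mu_\emptyset+\sum_jx_j\,\E f(j\mid\emptyset,R)\ge(1-\eps/2)U(s)$. By submodularity, the sum over $j$ is a lower bound on the derivative of $\E f(\emptyset,R_\tau)$ throughout $(1,2)$. It is therefore at most $\mu_\emptyset$, and $\mu_\emptyset\ge U(s)/3\ge Kts/3$.
\end{proof}

Let $\kappa(q)=(1-e^{-q})/q$, with $\kappa(0)=1$. Note that $1/2<\kappa(q)\le1$ for $q\in[0,1]$.

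\begin{lemma}\label{lem:pool}
Let $\Omega'$ be a non-empty set of plans. For $\omega\in\Omega'$, let $a_\omega\le(1-\eps)u_\omega(s)$ and $g_\omega\ge\mu_\omega$, and put $g_0=\min_{\omega\in\Omega'}g_\omega$. If $\beta$ is a certified split that vanishes outside $\Omega'$, and $q=\sum_\omega\beta_\omega$, then
\begin{equation}\label{eq:star}
\kappa(q)\sum_{\omega\in\Omega'}\beta_\omega a_\omega+\sum_{\omega\in\Omega'}(p_\omega-\beta_\omega)(a_\omega-g_\omega)
\ \le\ (2-q)\sum_{\omega\in\Omega'}\beta_\omega g_\omega+(1-q)^2g_0\enspace.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(\tau)=\E f(X_\tau,R_\tau)$ and
\[
Y_\omega(\tau)=\E\Bigl[f(X_\tau\cup L_\omega,R_\tau)+\sum_jz_{\omega j}f(j\mid X_\tau\cup L_\omega,R_\tau)\Bigr]\enspace.
\]
The expression in brackets is non-negative, and it is at least $u_\omega(s)$ when~\eqref{eq:cover} holds.

\emph{First stage.} For $0<\tau<1$, submodularity gives
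\[
F'(\tau)=\sum_\omega\beta_\omega\,\E\Bigl[f(X_\tau\cup L_\omega,R_\tau)-f(X_\tau,R_\tau)+\sum_jz_{\omega j}f(j\mid X_\tau,R_\tau)\Bigr]\ge\sum_\omega\beta_\omega Y_\omega(\tau)-qF(\tau)\enspace.
\]
The probability of a violation, averaged over $\tau\in[0,1]$, is at most $\eps/2$. Since $F(0)=0$, we obtain
\begin{equation}\label{eq:stage1}
F(1)\ge\sum_\omega\beta_\omega\int_0^1e^{q(\tau-1)}Y_\omega(\tau)\,d\tau\ge\Bigl(\kappa(q)-\frac\eps2\Bigr)\sum_\omega\beta_\omega u_\omega(s)\ge\kappa(q)\sum_{\omega\in\Omega'}\beta_\omega a_\omega\enspace.
\end{equation}

\emph{Second stage.} Let $\Lambda=F(2)-\mu_\emptyset\ge0$ be the expected value that the sampled cores add to the pool. By submodularity, $\E f(X_2\cup L_\omega,R_2)\le\mu_\omega+\Lambda$. Since $Y_\omega(2)\ge a_\omega$ for $\omega\in\Omega'$, it follows that
\[
\sum_jz_{\omega j}\,\E f(j\mid X_2\cup L_\omega,R_2)\ge a_\omega-g_\omega-\Lambda\enspace.
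\]
Marginal values at $(X_\tau,R_\tau)$ are at least those at $(X_2\cup L_\omega,R_2)$, and $\sum_{\omega\in\Omega'}(p_\omega-\beta_\omega)\le1-q$. Integrating $F'$ over $(1,2)$ therefore gives
\begin{equation}\label{eq:stage2}
F(2)-F(1)\ge\sum_{\omega\in\Omega'}(p_\omega-\beta_\omega)(a_\omega-g_\omega)-(1-q)\Lambda\enspace.
\end{equation}

By~\eqref{eq:stage1} and~\eqref{eq:stage2}, the left-hand side of~\eqref{eq:star} is at most $\mu_\emptyset+(2-q)\Lambda$. The clock of $\omega$ rings with probability at most $\beta_\omega$, independently of $R_2$. Hence $\Lambda\le\sum_\omega\beta_\omega(\mu_\omega-\mu_\emptyset)$ by submodularity, and
\[
\mu_\emptyset+(2-q)\Lambda\le(2-q)\sum_\omega\beta_\omega\mu_\omega+(1-q)^2\mu_\emptyset\enspace.
\]
The claim follows from $\mu_\omega\le g_\omega$ and $\mu_\emptyset\le g_0$.
\end{proof}

\subsection{Choosing the Split}\label{sec:split}

The next lemma is purely about real numbers. It shows that one instance of~\eqref{eq:star} is enough. The \emph{logarithmic mean} of $a>g>0$ is $(a-g)/\ln(a/g)$, and it lies strictly between $g$ and $a$.

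\begin{lemma}\label{lem:split}
Let $\Omega'$ be finite and non-empty. For $\omega\in\Omega'$, let $p_\omega>0$ and $a_\omega>g_\omega>0$, where $\sum_\omega p_\omega\le1$, and put $g_0=\min_\omega g_\omega$. There is a split $\beta$ such that~\eqref{eq:star} for this split implies
\[
\sum_{\omega\in\Omega'}p_\omega\ln\frac{a_\omega}{g_\omega}\le(\ln2)^2\enspace.
\]
\end{lemma}

\begin{proof}
Let $\ell_\omega$ be the logarithmic mean of $a_\omega$ and $g_\omega$, and let $\Gamma(q)=q\min(1,q+1/3)$. We choose a threshold $W$ and a split $\beta$ with total mass $q$ such that
\begin{equation}\label{eq:choice}
\beta_\omega=p_\omega\ \text{ if }\ell_\omega<W,\qquad\beta_\omega=0\ \text{ if }\ell_\omega>W,\qquad g_0/W=\Gamma(q)\enspace.
\end{equation}
To find them, start with $W=g_0$ and $\beta=0$ and increase $W$. Whenever $W$ reaches some $\ell_\omega$, pause and raise $\beta_\omega$ continuously to $p_\omega$. In this process, $g_0/W$ falls continuously from $1$ towards $0$, while $\Gamma(q)$ rises continuously from $0$ to a positive value. So they meet, and at this point $q>0$.

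Both~\eqref{eq:star} and the claim are invariant under a common scaling of $a$ and $g$, so we may assume $W=1$. Write $\gamma=g_0=\Gamma(q)$ and $\kappa=\kappa(q)$. If $\beta_\omega<p_\omega$, then $\ell_\omega\ge1$, that is, $\ln(a_\omega/g_\omega)\le a_\omega-g_\omega$. Together with~\eqref{eq:star}, this gives
\begin{equation}\label{eq:lagr}
\sum_\omega p_\omega\ln\frac{a_\omega}{g_\omega}\le\sum_\omega\beta_\omega\,b(a_\omega,g_\omega)+(1-q)^2\gamma,
\quad\text{where}\quad b(a,g)=\ln\frac ag-\kappa a+(2-q)g\enspace.
\end{equation}

We claim that every pair $(a,g)=(a_\omega,g_\omega)$ with $\beta_\omega>0$ satisfies $b(a,g)\le\max(b_1,b_2)$, where
\[
b_1=\max_{a'>0}b(a',\gamma)=-\ln(\kappa\gamma)-1+(2-q)\gamma\qquad\text{and}\qquad b_2=2-q-\kappa\enspace.
\]
Let $r=\ln(a/g)$, and let $\psi(r)=r/(e^r-1)$, which is decreasing and convex with $\psi(0)=1$. Since $\ell_\omega\le1$, we have $\gamma\le g\le\psi(r)$. For fixed $r$, the expression $b(ge^r,g)$ is affine in $g$, so it is largest at $g=\gamma$ or at $g=\psi(r)$. At $g=\gamma$ it is at most $b_1$. At $g=\psi(r)$ we have $a=g+r$, and it equals
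\[
(1-\kappa)r+(2-q-\kappa)\psi(r)\enspace.
\]
This is a convex function of $r\in[0,\psi^{-1}(\gamma)]$. Its value is $b_2$ at the left endpoint and at most $b_1$ at the right endpoint. This proves the claim.

Hence the right-hand side of~\eqref{eq:lagr} is at most the larger of the two numbers
\begin{align}
qb_1+(1-q)^2\gamma&=-q\ln(1-e^{-q})+q\Bigl(\frac\gamma q-1-\ln\frac\gamma q\Bigr)\enspace,\label{eq:one}\\
qb_2+(1-q)^2\gamma&=e^{-q}-(1-q)^2(1-\gamma)\enspace.\label{eq:two}
\end{align}
For $\gamma=\Gamma(q)$, both are at most $(\ln2)^2$ by Lemma~\ref{lem:calc} in the appendix.
\end{proof}

\subsection{A Cutting Plane Algorithm}\label{sec:solve}

\begin{definition}[Good Point]
A point $(p,y)$ is \emph{good} if it satisfies all constraints of the linear program except possibly~\eqref{eq:cover}, and if for every agent and every level $t$,
\[
\text{(i) }\ \mu_\omega^t\ge\frac{Kts_t}3\ \text{ for all }\omega,\qquad
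\text{(ii) }\sum_\omega p_\omega\ln^+\frac{u_\omega(s_t)}{\mu_\omega^t}\le(\ln2)^2+4\eps,\qquad
\text{(iii) }\sum_\omega p_\omega\frac{u_\omega(s_t)}{\mu_\omega^t}\le4\enspace.
\]
\end{definition}

Algorithm~\ref{alg:check} either returns a violated constraint or accepts the given point. Its subroutine Test$(\beta)$ draws polynomially many independent samples $(X_\tau,R_\tau)$ as in the definition of a certified split, and it checks~\eqref{eq:cover} for all plans of the agent. If it finds a violation, then Algorithm~\ref{alg:check} stops and returns this constraint.\footnote{Choose $a_\omega$ so that the logarithmic mean $\ell_\omega$ is a rational number of polynomial length. The algorithm needs only $\ell_\omega$. Then~\eqref{eq:choice} is solved by sorting and by solving equations of degree at most two. All sampling probabilities can be computed to polynomially many bits, so the error due to finite precision is exponentially small in total variation distance.}

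\begin{algorithm}[t]
\caption{Check\label{alg:check}}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A rational point $(p,y)$}
\Output{A violated constraint, or ``accept''}
\lIf{a constraint other than~\eqref{eq:cover} is violated}{\Return this constraint}
\ForEach{agent and level $t$ with $s_t>0$}{
Test$(0)$\;
Compute estimates $g_\omega\in[\mu^t_\omega,(1+\eps)\mu^t_\omega]$ by sampling\;
$\Omega'\leftarrow\{\omega\mid p_\omega>0\text{ and }(1-2\eps)u_\omega(s_t)>g_\omega\}$\;
Choose $a_\omega\in[(1-2\eps)u_\omega(s_t),\,(1-\eps)u_\omega(s_t)]$ for all $\omega\in\Omega'$\;
\lIf{$\Omega'\ne\emptyset$}{compute $\beta$ as in~\eqref{eq:choice} and run Test$(\beta)$}
}
\Return ``accept''
\end{algorithm}

\begin{lemma}\label{lem:check}
Algorithm~\ref{alg:check} accepts a point that is not good only with exponentially small probability.
\end{lemma}

\begin{proof}
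A split that is not certified passes $r$ samples with probability at most $(1-\eps/4)^r$. If the split $0$ is certified, then $f^{s_t}(L_\omega,R)$ has variance at most $(\mu^t_\omega)^2$ by Lemmas~\ref{lem:trunc} and~\ref{lem:base}. So a median of sample means yields the estimates $g_\omega$ with exponentially small failure probability. It remains to show that the point is good if all tested splits are certified and all estimates are correct.

If $s_t=0$, then $\mu_\omega^t=v(L_\omega)=u_\omega(0)$, and (i)--(iii) are trivial. Otherwise, (i) is Lemma~\ref{lem:base}. Since $(1+\eps)/(1-2\eps)\le e^{4\eps}$, the ratio $u_\omega(s_t)/\mu_\omega^t$ is at most $e^{4\eps}a_\omega/g_\omega$ for $\omega\in\Omega'$, and at most $e^{4\eps}$ for $\omega\notin\Omega'$. This settles the case $\Omega'=\emptyset$. If $\Omega'\neq\emptyset$, then (ii) follows from Lemmas~\ref{lem:pool} and~\ref{lem:split}. For $\beta=0$, inequality~\eqref{eq:star} reads $\sum_{\omega\in\Omega'}p_\omega(a_\omega-g_\omega)\le g_0$. Hence $\sum_{\omega\in\Omega'}p_\omega(a_\omega/g_\omega-1)\le1$, and the sum in (iii) is at most $2e^{4\eps}\le4$.
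\end{proof}

\begin{proposition}\label{prop:solve}
With probability at least $1-\eps$, we can compute a good point whose objective value is at least the optimum of the linear program minus $2\eps$. For LP-B, this takes polynomial time. For LP-A, it takes polynomial time given an \classNP\ oracle, and we also obtain $p$ as a convex combination of polynomially many vertices of $\mathcal P$.
\end{proposition}

\begin{proof}
We use two facts about polytopes whose defining inequalities have polynomial encoding length~\cite[Chapter~6]{GLS}. First, given a separation oracle, the ellipsoid method in polynomial time either reaches a point that the oracle accepts or concludes that the polytope is empty. Second, given an oracle for linear optimization, one can separate and decompose points into vertices in polynomial time. Linear optimization over $\mathcal P$ is an explicit weighted set packing problem, which can be solved with an \classNP\ oracle and without value queries.

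Replace the coefficients $\ln u_\omega$ by rational lower approximations with error at most $\eps$. The range of the objective contains polynomially many multiples of $\eps$. Go through them in decreasing order, add the constraint that the objective is at least the current multiple, and run the ellipsoid method with Algorithm~\ref{alg:check}. Stop at the first accepted point. Until then, every answer is a correct separation. So we stop at the latest when the polytope is non-empty for the first time. By Lemma~\ref{lem:check} and a union bound, the accepted point is good with probability at least $1-\eps$.
\end{proof}

\section{Approximating the Nash Social Welfare}\label{sec:NSW}

\subsection{A Criterion for Rounding}

The logarithm is unbounded below, so even a rare failure of the rounding could be expensive. The levels take care of this. If an agent falls short of its value at one level, we pass to the next one, where small items count for less and failure is less likely.

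\begin{lemma}\label{lem:round}
Let $(p,y)$ be good. Suppose that an agent receives a random plan $\omega$ with distribution $p$ and a random bundle of value $V\ge v(L_\omega)$ such that, for some $c\ge0$,
\begin{equation}\label{eq:crit}
\E\bigl(1-V/\mu_\omega^t\bigr)^+\le c/\sqrt t\qquad\text{for every level }t\enspace.
\end{equation}
Then $\E\ln V\ge\sum_\omega p_\omega\ln u_\omega-(\ln2)^2-8\eps-c\eps/4$.
\end{lemma}

\begin{proof}
Let $Z_t=u_\omega/\mu_\omega^t$. If $\sigma_\omega\le s_t$, then $u_\omega=u_\omega(s_t)$, and (ii) and (iii) apply. If $\sigma_\omega>s_t$, we use $Z_t\le u_\omega/v(L_\omega)\le1+N_\omega/K$. Since $N_\omega=0$ or $N_\omega\ge KM$, this also gives $\ln^+Z_t\le(N_\omega/K)\ln(1+M)/M$. With Lemma~\ref{lem:level} and~\eqref{eq:param}, we obtain
\[
\E Z_t\le5+2t\le3t\qquad\text{and}\qquad\E\ln^+Z_{t_0}\le(\ln2)^2+5\eps\enspace.
\]

Let $J$ be the smallest $k$ with $V\ge(1-\eps)\mu_\omega^{t_k}$. It exists, because $\mu_\omega^t=v(L_\omega)$ at the last level. Then $\ln(u_\omega/V)\le\ln Z_{t_J}+2\eps$. By~\eqref{eq:crit} and Markov's inequality, $\Pr[J=k]\le c/(\eps\sqrt{t_{k-1}})$ for $k\ge1$. Using $\ln Z_t\le2\ln t+Z_t/t^2$, we get
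\[
\E\ln Z_{t_J}\le\E\ln^+Z_{t_0}+\sum_{k\ge1}\Bigl(\frac{2c\ln t_k}{\eps\sqrt{t_{k-1}}}+\frac3{t_k}\Bigr)
\le(\ln2)^2+5\eps+\frac{12c\ln t_0}{\eps\sqrt{t_0}}+\frac1{t_0}\enspace.
\]
By~\eqref{eq:param}, the last two terms are at most $c\eps/4$ and $\eps$.
\end{proof}

Both rounding procedures use the following consequence of (i) and Lemma~\ref{lem:trunc}. For every plan $\omega$, and with $R$ as in the definition of $\mu^t_\omega$,
\begin{equation}\label{eq:conc}
\frac{s_t}{\mu_\omega^t}\le\frac3{Kt}\qquad\text{and}\qquad
\E\Bigl(1-\frac{f^{s_t}(L_\omega,R)}{\mu_\omega^t}\Bigr)^+\le\sqrt{\frac{s_t}{\mu_\omega^t}}\le\frac2{\sqrt t}\enspace.
\end{equation}

\subsection{Arbitrary Instances}

\begin{theorem}\label{thm:query}
For every constant $\eps>0$ there is a randomized algorithm that, given agents of equal weight with monotone submodular valuations, makes polynomially many value queries and returns an allocation with expected Nash social welfare at least $\OPT/(2^{\ln2}+\eps)$. It runs in polynomial time given an \classNP\ oracle.
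\end{theorem}

\begin{proof}
We first choose $K$. Let $O$ be an optimal allocation. In the greedy order of $O_i$ we have $\varphi_2\le\varphi_1$. For $h\ge1$, the number $2^h\varphi_{2^h+1}$ is at most twice the sum of $\varphi_k$ over $2^{h-1}<k\le2^h$. Hence $\sum_{h\ge0}\rho_i^{2^h}(O_i)\le2$. So some $K=2^h$ with $0\le h<\lceil2M(M+1)/\eps\rceil$ satisfies $M(M+1)\sum_iw_i\rho_i^K(O_i)\le\eps$. We try all these values of $K$ and return the best allocation found. For the right one, Lemma~\ref{lem:relax} and Proposition~\ref{prop:solve} yield, with probability at least $1-\eps$, a good point of LP-A with objective value at least $\ln\OPT-3\eps$. We round it as follows.
\begin{description}
\item[Cores:] Sample a vertex of $\mathcal P$ from the decomposition of $p$. This gives plans $\omega_1,\dots,\omega_n$ with disjoint cores. Let $C$ be the union of these cores.
\item[Pools:] Independently of the cores and of the other items, put each item $j$ into at most one of the sets $R_1,\dots,R_n$, choosing $R_i$ with probability $1-e^{-x_{ij}}\le x_{ij}$.
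\item[Allocation:] Agent $i$ receives $L_{\omega_i}\cup(R_i\setminus C)$.
\end{description}
Let $V_i$ be the value of this bundle, and let $T_i=|R_i\cap C|$. Then $\sum_iT_i\le|C|\le Kn$. By Lemma~\ref{lem:trunc}, we have $V_i\ge f_i^{s_t}(L_{\omega_i},R_i)-s_tT_i$ at every level. Since $R_i$ is independent of $\omega_i$, the bounds in~\eqref{eq:conc} show that agent $i$ satisfies~\eqref{eq:crit} with $c_i=2+2\,\E T_i/K$. The average of the $c_i$ is at most $4$. Lemma~\ref{lem:round} now gives
\[
\E\,\frac1n\sum_i\ln V_i\ge\ln\OPT-(\ln2)^2-12\eps\enspace.
\]
By Jensen's inequality, the expected Nash social welfare is at least $(1-\eps)e^{-12\eps}\,\OPT/2^{\ln2}$. Rescaling $\eps$ proves the theorem.
\end{proof}

The degree of the polynomial is $O(K)$, which is exponential in a power of $1/\eps$.

\subsection{One Large Item per Agent}\label{sec:poly}

With unequal weights, the core items of light agents may make up the entire pool of a heavy agent, so we can no longer average the conflicts over the agents. For $K=1$ we avoid conflicts altogether by using the dependent rounding of Feng et al.~\cite{FHLZ}. The point of the next lemma is that an agent's core and pool remain almost independent under this rounding.

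\begin{lemma}\label{lem:dep}
A good point of LP-B can be rounded in polynomial time such that every agent satisfies the hypothesis of Lemma~\ref{lem:round} with $c=4$.
\end{lemma}

\begin{proof}
We build a bipartite multigraph with the items on one side. Every plan $\omega\in\Omega_i$ gives a \emph{core edge} of value $p_\omega$ between agent $i$ and the item in $L_\omega$. Every pair $(i,j)$ gives a \emph{pool edge} of value $x_{ij}$ between item $j$ and a new leaf. One more edge from each item to a new leaf raises the total value at this item to $1$. The total value at each agent is also $1$.

Consider the edges with value in $(0,1)$. No agent and no item is incident to exactly one of them. So, as long as there are such edges, they contain a cycle or a simple path between two leaves, and both have even length. Add $\theta$ and $-\theta$ alternately along it. Here $\theta$ is one of the two extreme steps that keep all values in $[0,1]$, chosen at random such that $\E\theta=0$. This preserves the totals at agents and items and the expectation of every edge, and it makes at least one more edge integral. In the end, agent $i$ has one core edge of value $1$, whose plan $\omega$ has distribution $p$. It receives $L_\omega$ and the items of its pool edges of value $1$.

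Fix an agent and a level $t$. The numbers $s_t$ and $\mu^t_\omega$ refer to the initial point. Let $H_\omega$ be the multilinear extension of the set function $Q\mapsto(1-f^{s_t}(L_\omega,Q)/\mu_\omega^t)^+$. This function is non-increasing and supermodular, and by~\eqref{eq:conc} the partial derivatives of $H_\omega$ are at most $3/t$ in absolute value. For the current edge values $(\bar p,\bar x)$ of the agent, let
\[
\Psi=\sum_\omega\bar p_\omega H_\omega(\bar x)\enspace.
\]
Initially, $\Psi\le2/\sqrt t$, by~\eqref{eq:conc} and $x_j\ge1-e^{-x_j}$. In the end, $\Psi\ge(1-V/\mu_\omega^t)^+$.

A step changes $(\bar p,\bar x)$ by $\theta(d,d')$. Each of the vectors $d$ and $d'$ has at most one entry $+1$, at most one entry $-1$, and zeros elsewhere. The new value of $\Psi$ is
\[
\sum_\omega\bar p_\omega H_\omega(\bar x+\theta d')+\theta\sum_\omega d_\omega H_\omega(\bar x)+\theta\sum_\omega d_\omega\bigl(H_\omega(\bar x+\theta d')-H_\omega(\bar x)\bigr)\enspace.
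\]
The first term is concave in $\theta$ by supermodularity, and the second is linear. The third vanishes if $d=0$ and is at most $12\theta^2/t$ otherwise. If $d\ne0$, then $d$ has exactly two non-zero entries, and the step increases $\sum_\omega\bar p_\omega^2$ by $2\,\E\theta^2$ in expectation. This sum always lies in $[0,1]$. So the expected increase of $\Psi$ over all steps is at most $6/t\le2/\sqrt t$.
\end{proof}

\begin{theorem}\label{thm:poly}
For every $\eps>0$ there are a $\delta>0$ and a randomized polynomial-time algorithm with the following guarantee for monotone submodular valuations and arbitrary weights. The expected Nash social welfare of its allocation is at least $\NSW(\xi)/(2^{\ln2}+\eps)$ for every solution $\xi$ of the configuration LP with $\sum_{i,S}w_i\xi_{iS}\rho_i^1(S)\le\delta$. In particular, it is a $(2^{\ln2}+\eps)$-approximation whenever some optimal allocation $O$ satisfies $\sum_iw_i\rho_i^1(O_i)\le\delta$.
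\end{theorem}

\begin{proof}
Let $\delta=\eps/(M(M+1))$. By Lemma~\ref{lem:relax} and Proposition~\ref{prop:solve}, with probability at least $1-\eps$ we find a good point of LP-B with objective value at least $\ln\NSW(\xi)-3\eps$. By Lemmas~\ref{lem:dep} and~\ref{lem:round}, rounding it gives $\E\sum_iw_i\ln V_i\ge\ln\NSW(\xi)-(\ln2)^2-12\eps$. Apply Jensen's inequality and rescale $\eps$.
\end{proof}

\subsection{Integrality Gap}

Let $\operatorname{gap}(\delta)$ be the supremum of $\NSW(\xi)/\OPT$ over all weighted instances and all solutions $\xi$ of the configuration LP that use only bundles with $\rho_i^1(S)\le\delta$. The lower bound of $2^{\ln2}$ on the integrality gap is due to Bei et al.~\cite{BFHLZ}. We include an example in the spirit of theirs to verify that bundles of this form suffice.

\begin{theorem}\label{thm:gap}
$\lim_{\delta\to0}\operatorname{gap}(\delta)=2^{\ln2}$.
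\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:poly}. For the lower bound, take rationals $q,\eta\in(0,1)$ and positive integers $h$, $d$ and $k\ge1/\delta$ such that $qh$ and $qk/d$ are integers. There are $h$ heavy agents of weight $(1-\eta)/h$ each, and $(1-q)h$ common items. Each heavy agent has its own $d$ blocks of $k$ items. Its value for a set $S$ is $1$ if $S$ contains a common item. Otherwise, the value is $1-\prod_B(1-|S\cap B|/k)$, where $B$ ranges over its blocks. This is a coverage function, hence monotone and submodular. For each block, there are $k-qk/d$ light agents, who have value $1$ for the sets that meet this block and value $0$ for all other sets. The light agents have total weight $\eta$.

Let each heavy agent take each common item with probability $1/h$ and each of its blocks with probability $q/d$. Let each light agent take each item of its block with probability $1/k$. This solution $\xi$ is feasible, has $\NSW(\xi)=1$, and uses only bundles with $\rho^1_i\le1/k$.

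In an allocation with positive Nash social welfare, a heavy agent has at most $qk/d$ items of each block, and at least $qh$ heavy agents have no common item. Hence $\OPT\le(1-(1-q/d)^d)^{q(1-\eta)}$. This tends to $2^{-\ln2}$ as $d\to\infty$, $q\to\ln2$ and $\eta\to0$.
\end{proof}

\section{Future Directions}\label{sec:future}

For equal weights, the best factor achievable with polynomially many value queries lies between $e/(e-1)$ and $2^{\ln2}$. Is it $e/(e-1)$? The bound $(\ln 2)^2$ on the loss of a pool is attained by the heavy agents in Theorem~\ref{thm:gap}. To do better, it seems necessary to let an agent's share of small items depend on its core.

The other main problem is to remove the \classNP\ oracle from Theorem~\ref{thm:query}. It is used only to pack cores with more than one item. The remaining difficulty for polynomial-time algorithms thus comes from bundles that contain several items of significant value. The same bundles stand between Theorem~\ref{thm:gap} and the integrality gap of the unrestricted configuration LP. Finally, we do not know whether Theorem~\ref{thm:query} extends to arbitrary weights.

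\appendix

\section{Two Inequalities}\label{app}

\begin{lemma}\label{lem:calc}
For $q\in(0,1]$ and $\gamma=q\min(1,q+1/3)$, the expressions~\eqref{eq:one} and~\eqref{eq:two} are at most $(\ln2)^2=0.48045\ldots$
\end{lemma}

\begin{proof}
For~\eqref{eq:one}, let $h(q)=-q\ln(1-e^{-q})$. Then $h(\ln2)=(\ln2)^2$, $h'(\ln2)=0$, and
\[
-h''(q)=\frac1{e^q-1}\Bigl(2-\frac q{1-e^{-q}}\Bigr)\enspace.
\]
Both factors are positive and decreasing on $(0,1]$. So $h\le(\ln2)^2$, which settles the case $q\ge2/3$, where $\gamma=q$. For $q\le\ln2$ we have $-h''(q)\ge2-2\ln2>0.6$, and therefore $h(q)\le(\ln2)^2-0.3(\ln2-q)^2$.

Let $q\le2/3$ and $c=\gamma/q=q+1/3$. Since $c-1-\ln c=\int_c^1\frac{1-x}x\,dx\le(1-c)^2/(2c)$, the second summand of~\eqref{eq:one} is at most
\[
\frac q{2(q+1/3)}\Bigl(\frac23-q\Bigr)^2\enspace.
\]
If $q\le1/2$, the first factor is at most $0.3$. If $1/2\le q\le2/3$, it is at most $1/3$, and $2/3-q\le0.9(\ln2-q)$. In both cases, the product is at most $0.3(\ln2-q)^2$, as required.

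Now consider~\eqref{eq:two}. For $q\ge2/3$, it equals $e^{-q}-(1-q)^3$. The derivative is at most $-1/e+1/3<0$, so the value is at most $e^{-2/3}-1/27<0.477$. For $q\le2/3$, it equals
\[
\phi(q)=e^{-q}-1+\tfrac73q-\tfrac23q^2-\tfrac53q^3+q^4\enspace.
\]
On $[0,2/3]$ we have $\phi''(q)=e^{-q}-\frac43-q(10-12q)<0$, so $\phi$ lies below its tangent at $0.62$. Since $\phi(0.62)<0.479$ and $|\phi'(0.62)|<0.001$, it follows that $\phi(q)<0.48$.
\end{proof}

\end{document}
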